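\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sq}{\subseteq}
\newcommand{\Mustata}{Musta\c{t}\u{a}}
\DeclareMathOperator{\Spec}{Spec}
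\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Recovering the Bernstein-Sato polynomial at a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernstein-Sato theory in positive characteristic misses some roots of the classical Bernstein-Sato polynomial and does not see their multiplicities. We show that nothing is lost if one fixes the level of the differential operators and works modulo growing powers of $p$. Given an ideal of $\Z[x_1,\dots,x_n]$, this recovers the entire Bernstein-Sato polynomial at any one sufficiently large prime. For a principal ideal $(f)$ we prove that the order of $f^k$ modulo the derivatives of $f^{k+1}$ is, up to a bounded factor, the $p$-part of $b_f(k)$.
\end{abstract}

\section{Introduction}

Let $f\in\C[x_1,\dots,x_n]$ be nonzero. Its Bernstein-Sato polynomial $b_f(s)$ is the monic generator of the ideal of those $b(s)\in\C[s]$ that admit a functional equation
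$$b(s)f^s=P(s)\cdot f^{s+1},$$
with $P(s)$ a differential operator depending polynomially on $s$. Bernstein showed that this ideal is nonzero \cite{Ber}, and Kashiwara that the roots of $b_f(s)$ are negative rational numbers \cite{Kas76}. Budur, \Mustata\ and Saito attached a polynomial $b_\fa(s)$ to every nonzero ideal $\fa$ \cite{BMSa}. The largest root gives the log-canonical threshold, while the smaller roots and the multiplicities carry finer information. For example, a reduced hypersurface has rational singularities exactly when $-1$ is its largest root and is simple \cite{Sai93}.

Suppose that $f$ has integer coefficients. \Mustata, Takagi and Watanabe observed that one can find roots of $b_f(s)$ by setting $s$ equal to an integer $k\geq0$ and reducing modulo a large prime $p$ \cite{MTW}. Indeed, if $f^k$ is not in the ideal generated by $f^{k+1}$ and its iterated derivatives modulo $p$, then $p$ divides $b_f(k)$. They asked which roots arise in this way. For monomial ideals all of them do \cite{BMSb}, but a quadric already has a root that does not \cite[\S4]{MTW}.

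A Bernstein-Sato theory in characteristic $p$ was then developed by \Mustata\ \cite{Mus09} and Bitoun \cite{Bit18} for principal ideals, by Quinlan-Gallego \cite{QG} for arbitrary ideals, and recently by Takeuchi \cite{Tak26} for $D$-modules. In \cite{QG} one attaches to $\fa$ a module $N^e_\fa$ for each level $e\geq 1$, and obtains finitely many $p$-adic integers, the Bernstein-Sato roots, by letting $e$ go to infinity. That paper leaves open the comparison with characteristic zero, where $p$-torsion is identified as the obstacle \cite[\S6.1]{QG}, and asks for a notion of multiplicity \cite[\S6.7]{QG}.

The work closest to ours is that of Bitoun and Quinlan-Gallego \cite{BQG}. They ask for a theory that has multiplicities and that includes the roots of $b_f(s)$ smaller than $-1$. As a step towards a $p$-adic theory they replace $\F_p$ by $\Z/p^m$, still using operators of all levels, and they attach to each root a measure of $p$-torsion called its strength.

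\begin{theorem*}[\cite{BQG}]
Let $f\in\Z[x_1,\dots,x_n]$ be nonzero and let $p$ be large. The negative Bernstein-Sato roots of $f$ modulo $p^m$ are those of $f$ modulo $p$, and so lie in $[-1,0)$. The strength of a root $\alpha$ is at most $v_p(b_f(\alpha))$.
\end{theorem*}

Thus the roots below $-1$ are still missing, and they note that strength does not behave like a multiplicity.

In this paper we fix the level $e$ and let $m$ go to infinity. The definition of $N^e_\fa$ makes sense over $\Z/p^m$ and gives a $\Z_p[s]$-module $N^e_{\fa,m}$ (see Subsection \ref{subscn-N}). These modules determine the whole Bernstein-Sato polynomial.

\begin{theorem*}[\ref{thm-ideals}]
Let $\fa\sq\Z[x_1,\dots,x_n]$ be a nonzero ideal. For all but finitely many primes $p$, and for every $e\geq1$,
$$\bigcap_{m\geq1}\Ann_{\Z_p[s]}N^e_{\fa,m}=\big(b_\fa(s)\big).$$
\end{theorem*}

We deduce this from a sharper statement about the powers of one polynomial. Let $R=\Z_p[x_1,\dots,x_n]$ and let $D^e_R$ be the ring generated by the differential operators on $R$ of order less than $p^e$. For example, $D^1_R$ is the Weyl algebra over $\Z_p$. Given $k\geq0$ and $1\leq m\leq\infty$ we set
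$$\gamma^e_m(k):=\min\{\gamma\geq0 : p^\gamma f^k\in D^e_R\cdot f^{k+1}+p^mR\},$$
where $p^\infty=0$. For large $p$ the functional equation gives $\gamma^e_m(k)\leq v_p(b_f(k))$. We prove that this bound is always attained, up to a constant.

\begin{theorem*}[\ref{thm-main}]
Let $f\in\Z[x_1,\dots,x_n]$ be nonconstant. For all but finitely many primes $p$, and for every $e\geq1$, there is a constant $C$ such that
$$v_p(b_f(k))-C\ \leq\ \gamma^e_m(k)\ \leq\ v_p(b_f(k))$$
for all $k\geq0$ and all $m\geq 2\deg(b_f)\,v_p(b_f(k))+2n$.
\end{theorem*}

In characteristic zero the nonnegative powers of $f$ give no information of this kind, since their derivatives generate the unit ideal. It is the $p$-torsion that remembers $b_f(s)$, and the multiplicity of a root is the rate at which this torsion grows.

\begin{corollary*}[\ref{cor-roots}]
Let $f$, $p$ and $e$ be as above.
\begin{enumerate}[(a)]
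\item The multiplicity of $\alpha\in\Z_p$ as a root of $b_f(s)$ is the limit of $\gamma^e_\infty(k)/v_p(k-\alpha)$ as the integer $k\geq0$ tends $p$-adically to $\alpha$.
\item For $m$ large, the integers $k$ with $D^e_R\cdot f^k\neq D^e_R\cdot f^{k+1}$ in $R/p^m$ reduce modulo $p$ to exactly the roots of $b_f(s)$.
\end{enumerate}
\end{corollary*}

Part (b) says that the method of \cite{MTW} finds every root once $p$ is replaced by a power of $p$. The examples in Subsection \ref{subscn-examples} show that one cannot take $m=1$, that $C$ must depend on $e$, and that some primes must be excluded. In particular, our invariants use a lift to $\Z/p^m$; we do not define multiplicities for an ideal that is only given over $\F_p$.

Let us describe the proof. A relation $p^\gamma f^k=P\cdot f^{k+1}$ is a functional equation that holds modulo $s-k$. The order of $P$ is not bounded, so the error term has poles of unbounded order along $f=0$. Because the level is fixed, however, a pole of order $j$ comes with a power of $p$ that grows linearly in $j$. In Section \ref{scn-finiteness} we show that all such error terms lie in one finitely generated module over a ring $D^d_R$ of higher level. This is an integral form of the direct image argument of Kashiwara \cite{Kas76}, with top forms as in Lichtin \cite{Lic89}, and it is modelled on Berthelot's coherence theorem for overconvergent functions \cite{BerC}. In Section \ref{scn-divisibility} we deduce, by cutting down to a module supported at points, that the error terms cannot approximate an element that witnesses a root. Section \ref{scn-main} contains the main results.

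We end with some notation. We write $v_p$ for the $p$-adic valuation; the valuation of a polynomial is the least valuation of its coefficients. For a multi-index $a$ we write $|a|=\sum a_i$, $a!=\prod a_i!$ and $\partial^{[a]}=\partial^a/a!$. Throughout, $x=(x_1,\dots,x_n)$, $R=\Z_p[x]$, and $A$ is the Weyl algebra of $\Q[x]$. Bernstein-Sato polynomials are unchanged by extension of the base field, so we compute them over $\Q$.

\section{Background}

\subsection{Differential operators of finite level}

Let $Y$ be smooth of relative dimension $n$ over $\Z_p$ and let $D_Y$ be its sheaf of differential operators in the sense of Grothendieck. For $e\geq1$ let $D^e_Y\sq D_Y$ be the subring generated by the operators of order less than $p^e$. Since $\cO_Y$ has no $p$-torsion, this is Berthelot's ring $\mathcal{D}_Y^{(e-1)}$. We use the following facts from \cite[\S2.2]{BerI}.
\begin{enumerate}[(i)]
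\item In \'etale coordinates, $D^e_Y$ is free as a left and as a right $\cO_Y$-module on the operators $q_e(a)\partial^{[a]}$, where $q_e(a):=\prod_i\lfloor a_i/p^{e-1}\rfloor!$.
\item The sections of $D^e_Y$ on an affine open set form a left and right noetherian ring.
\end{enumerate}
Since $\lfloor q/p\rfloor\leq v_p(q!)\leq q$, we have
\begin{equation}\label{eqn-level}
\frac{|a|}{p^e}-n\ \leq\ v_p(q_e(a))\ \leq\ \frac{|a|}{p^{e-1}}.
\end{equation}
The ring $D^e_Y$ is stable under formal adjoints, so tensoring with top forms turns left modules into right modules. The ring $D^e_R$ acts on each $R/p^m$, and its image for $m=1$ is the ring of all $\F_p[x^{p^e}]$-linear endomorphisms, which is the ring of level $e$ used in \cite{QG}.

For a nonzero regular function $g$, Taylor's formula gives
\begin{equation}\label{eqn-taylor}
\partial^{[a]}\cdot g^s=\sum_{j=0}^{|a|}\binom{s}{j}h_{a,j}\,g^{s-j},
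\end{equation}
where $h_{a,j}\in\cO_Y$ is the coefficient of $\xi^a$ in $\big(\sum_{c\neq0}\partial^{[c]}(g)\xi^c\big)^j$.

\subsection{The modules $N^e_{\fa,m}$}\label{subscn-N}

Fix nonzero generators $f_1,\dots,f_r$ of an ideal $\fa\sq\Z[x]$ and let $t=(t_1,\dots,t_r)$ be new variables. The local cohomology of $R[t]$ along the graph of $(f_1,\dots,f_r)$ is
$$H=\bigoplus_{\nu_1,\dots,\nu_r\geq1}R\,\delta_\nu,$$
where $\delta_\nu$ is the class of $\prod_i(t_i-f_i)^{-\nu_i}$. Let $\delta=\delta_{(1,\dots,1)}$. We grade $D^e_{R[t]}$ by $\deg t_i=1$ and $\deg x_i=0$, and we write $V^iD^e_{R[t]}$ for the part of degree at least $i$.

\begin{definition}
For $e,m\geq1$ we set
$$N^e_{\fa,m}:=\frac{V^0D^e_{R[t]}\cdot\delta+p^mH}{V^1D^e_{R[t]}\cdot\delta+p^mH}.$$
It is a $\Z_p[s]$-module, with $s$ acting as $-\sum_i\partial_{t_i}t_i$.
\end{definition}

For $m=1$ this is the module $N^e_\fa$ of \cite[\S3]{QG}. The same construction over $\Q$, without the terms $p^mH$, gives a module on which the minimal polynomial of $s$ is $b_\fa(s)$ \cite{BMSa}. Since $s$ commutes with operators of degree zero, a polynomial in $s$ kills any of these modules if and only if it kills the class of $\delta$.

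We will pass from polynomials to ideals using the following result of \Mustata.

\begin{theorem}[{\cite[Thm. 1.1]{Mus22}}]\label{thm-mustata}
If $F=f_1y_1+\cdots+f_ry_r\in\Z[x,y_1,\dots,y_r]$ then $b_F(s)=(s+1)b_\fa(s)$.
\end{theorem}

\section{A finiteness theorem for overconvergent sections}\label{scn-finiteness}

In this section and the next we fix $\alpha\in\Q$ and an integer $T\geq1$, and we write $\sigma=s-\alpha$. We only consider primes $p$ with $\alpha\in\Z_{(p)}$. For a nonzero $f\in\Z[x]$ consider the $A[s]$-module
$$L(f):=\Q[x,f^{-1},s]f^s\big/\sigma^T\Q[x,f^{-1},s]f^s.$$

\begin{definition}
Given $\epsilon>0$ we define
$$\Lambda_\epsilon(f):=\sum_{j\geq0}p^{\lceil\epsilon j\rceil}R[\sigma]f^{s-j}\ \sq\ L(f)\otimes_\Q\Q_p.$$
\end{definition}

Our goal in this section is the following.

\begin{theorem}\label{thm-finiteness}
For all but finitely many primes $p$, and for every $\epsilon>0$, there is some $d\geq1$ such that $\Lambda_\epsilon(f)$ is contained in a finitely generated $D^d_R$-submodule of $L(f)\otimes\Q_p$.
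\end{theorem}

Let $U=\Spec R[f^{-1}]$. Take a log resolution of $f$ over $\Q$ and spread it out. For all but finitely many $p$ this gives a projective morphism $\pi:Y\to\Spec R$, with $Y$ smooth over $\Z_p$, which is an isomorphism over $U$ and has the following property. There is a finite affine cover of $Y$ on each member of which we have \'etale coordinates $y_1,\dots,y_n$ and units $u,u'$ with
\begin{equation}\label{eqn-snc}
f=u\,y^N,\qquad dx=u'y^\kappa\,dy,\qquad \kappa_i=0\text{ whenever }N_i=0.
\end{equation}
Here $dx$ and $dy$ are the coordinate volume forms. We fix such a $p$ and regard $U$ as an open subset of $Y$.

\subsection{Direct images}

The next lemma is a form of the coherence of proper direct images. We give a proof in the setting that we need.

\begin{lemma}\label{lemma-direct-image}
Let $\cL$ be a right $D^d_Y$-module that is quasi-coherent over $\cO_Y$ and locally finitely generated over $D^d_Y$. Then the image of $\Gamma(Y,\cL)\to\Gamma(U,\cL)$ is contained in a finitely generated right $D^d_R$-submodule of $\Gamma(U,\cL)$.
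\end{lemma}

\begin{proof}
Let $\cT=\cO_Y\otimes_RD^d_R$, viewed as a sheaf of differential operators from $R$ to $\cO_Y$. If $\theta\in D_Y$ has order less than $p^d$ and $g\in\cO_Y$, then $\theta\circ g\circ\pi^*:R\to\cO_Y$ also has order less than $p^d$, and therefore lies in $\cT$. It follows that composition makes $\cT$ into a $(D^d_Y,D^d_R)$-bimodule. On $U$ it is equal to $D^d_U$.

The module $\cL$ is generated by a coherent $\cO_Y$-submodule, and the latter is a quotient of a vector bundle. Since $D^d_Y$ is noetherian on affine open sets, we can iterate to get a resolution $\cP_\bullet\to\cL$ with $\cP_i=\cE_i\otimes_{\cO_Y}D^d_Y$ and $\cE_i$ a vector bundle. Let $M$ be the zeroth cohomology of the total \v{C}ech complex of $\cP_\bullet\otimes_{D^d_Y}\cT$ for a finite affine cover of $Y$.

We have $\cP_i\otimes_{D^d_Y}\cT=\cE_i\otimes_RD^d_R$. Since $D^d_R$ is free over $R$, the cohomology groups of this sheaf are $H^q(Y,\cE_i)\otimes_RD^d_R$. They are finitely generated over $D^d_R$ because $\pi$ is proper. The \v{C}ech degree is bounded, so $M$ has a finite filtration whose factors are subquotients of these groups. Hence $M$ is finitely generated.

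The zeroth cohomology of the total \v{C}ech complex of $\cP_\bullet$ is $\Gamma(Y,\cL)$, so the map $z\mapsto z\otimes1$ induces an additive map $\Gamma(Y,\cL)\to M$. Restriction to $U$ gives a $D^d_R$-linear map $M\to\Gamma(U,\cL)$. The composition is the restriction map of $\cL$, and therefore the image of $M$ is the required submodule.
\end{proof}

\subsection{The computation on the resolution}

We will use the estimates from the appendix (Section \ref{scn-appendix}).

\begin{proof}[Proof of Theorem \ref{thm-finiteness}]
Choose $j_0\geq0$ such that, on every chart \eqref{eqn-snc}, the number $\beta_i:=N_i(\alpha-j_0)+\kappa_i$ is negative whenever $N_i>0$. Choose $d$ such that $|N|/p^{d-1}<\epsilon$ on every chart.

The module $(L(f)\otimes\Q_p)\,dx$ defines a quasi-coherent right $D_U$-module, which we push forward to $Y$. Let $\cL$ be the $D^d_Y$-submodule generated by the sections $\sigma^if^{s-j_0}dx$ with $0\leq i<T$. It is stable under $\sigma$. We claim that there is an integer $C$ with
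\begin{equation}\label{eqn-claim}
p^{\lceil\epsilon j\rceil+C}f^{s-j_0-j}dx\in\Gamma(Y,\cL)\qquad\text{for all }j\geq0.
\end{equation}
Given the claim, $p^C\Lambda_\epsilon(f)\,dx\sq\Gamma(Y,\cL)$, because $\Gamma(Y,\cL)$ is an $R[\sigma]$-module. The theorem then follows from Lemma \ref{lemma-direct-image} by taking adjoints.

It suffices to check \eqref{eqn-claim} on one chart. There we have $f^{s-j_0-j}dx=G_j\,dy$, where
$$G_j=u'u^{s-j_0-j}y^{N(s-j_0-j)+\kappa}.$$
The operator $\partial_y^{[jN]}$ sends $y^{N(s-j_0)+\kappa}$ to $B_j\,y^{N(s-j_0-j)+\kappa}$, with
$$B_j=\prod_{N_i>0}\binom{\beta_i+N_i\sigma}{jN_i}.$$
By Lemma \ref{lemma-inverse}, $B_j$ is invertible modulo $\sigma^T$ and the valuation of its inverse is at least $-O(\log(j+2))$. Thus $G_j=\theta_j\cdot G_0$, where
$$\theta_j=B_j^{-1}u^{-j}\,(u'u^{s-j_0})\circ\partial_y^{[jN]}\circ(u'u^{s-j_0})^{-1}.$$
By the Leibniz rule and \eqref{eqn-taylor}, the conjugate of $\partial_y^{[jN]}$ that appears here is a sum of terms $\binom{j_0-s}{i}\theta$, with $i\leq j|N|$ and with $\theta\in D_Y$ of order at most $j|N|$. By Lemma \ref{lemma-differences} these binomial coefficients also have valuation at least $-O(\log(j+2))$ modulo $\sigma^T$. From \eqref{eqn-level} we conclude that $p^l\theta_j\in D^d_Y[\sigma]/(\sigma^T)$ for every integer
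$$l\geq \frac{j|N|}{p^{d-1}}+O(\log(j+2)).$$
By the choice of $d$ we may take $l=\lceil\epsilon j\rceil+C$ with $C$ independent of $j$. The section $p^lG_j\,dy$ is obtained from $G_0\,dy$ by applying the adjoint of $p^l\theta_j$, and this proves \eqref{eqn-claim}.
\end{proof}

\section{Divisibility in quotients of $L(f)$}\label{scn-divisibility}

A finitely generated $D^d_R$-module can be $p$-divisible, so Theorem \ref{thm-finiteness} does not by itself bound the image of $\Lambda_\epsilon(f)$ in a quotient of $L(f)$. In this section we obtain the bound that we need.

\begin{proposition}\label{prop-nondivisible}
Let $Q$ be a quotient of the $A[s]$-module $L(f)$, and let $\eta\in Q$ be a nonzero element with $f\eta=0$. Let $\overline\Lambda_\epsilon$ denote the image of $\Lambda_\epsilon(f)$ in $Q\otimes\Q_p$. For all but finitely many primes $p$, and for every $\epsilon>0$, there is an integer $C\geq 0$ such that $\eta\notin p^C\overline\Lambda_\epsilon$.
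\end{proposition}

We begin by reducing the support of $\eta$ to a finite set. This step takes place over $\Q$.

\begin{lemma}\label{lemma-slice}
Let $Q$ and $\eta$ be as above. One can split the variables as $x=(z,x')$, with $z$ possibly empty, and find an integer point $z_0$ such that:
\begin{enumerate}[(a)]
\item The polynomial $f_0:=f(z_0,x')$ is nonzero.
\item The image $\eta_0$ of $\eta$ in $Q_0:=Q/(z-z_0)Q$ is nonzero.
\item For each variable $x_i$ in $x'$ there is a nonzero polynomial in $\Z[x_i]$ that kills $\eta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\sq\Q[x]$ be the annihilator of $\eta$ and let $z$ be a maximal set of variables with $I\cap\Q[z]=0$. For each remaining variable $x_i$ the ideal $I$ contains a nonzero element of $\Z[z,x_i]$. Therefore (a) and (c) hold for all $z_0$ in a dense open set. It suffices to show that the same is true of (b).

Let $A'$ be the Weyl algebra in the variables $x'$ and let $B=A'[z]$. Let $b'(s)$ be the Bernstein-Sato polynomial of $f$ viewed as an element of $\Q(z)[x']$. It lies in $\Q[s]$ by Kashiwara's theorem. Clearing denominators, we find a nonzero $h\in\Q[z]$ with $h\,b'(s)f^s\in B[s]\cdot f^{s+1}$. For all large $j$ the polynomial $b'(s-j)$ is invertible modulo $\sigma^T$. It follows that, for some $j_1$, the localization $L(f)_h$ is generated over $B_h$ by the elements $\sigma^if^{s-j_1}$ with $i<T$. In particular $(Q/B\eta)_h$ is finitely generated over $B_h$, as is $(B\eta)_h$.

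Give these two modules good filtrations with respect to the Bernstein filtration of $A'$. Generic freeness \cite[Thm. 14.4]{Eis}, applied to the associated graded modules, shows that both are free over $\Q[z]_h$ after replacing $h$ by a multiple. Moreover $(B\eta)_h\neq0$, because $I\cap\Q[z]=0$. Suppose that $h(z_0)\neq0$. Then $B\eta/(z-z_0)B\eta$ is nonzero and injects into $Q_0$. Since its image is generated by $\eta_0$, we get (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-nondivisible}]
We keep the notation of Lemma \ref{lemma-slice}. The module $Q_0$ is a quotient of $L(f)/(z-z_0)L(f)=L(f_0)$, and setting $z=z_0$ sends $\Lambda_\epsilon(f)$ into $\Lambda_\epsilon(f_0)$. We may therefore replace $(f,Q,\eta)$ by $(f_0,Q_0,\eta_0)$ and assume that $\eta$ is killed by a nonzero $g_i\in\Z[x_i]$ for each $i$. We discard the primes excluded by Theorem \ref{thm-finiteness} and those that divide the leading coefficient of some $g_i$.

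Let $S=(A\eta)\otimes\Q_p$ and let $K$ be a finite extension of $\Q_p$ over which the $g_i$ split. Then $S\otimes_{\Q_p} K$ is supported at finitely many points of $\cO_K^n$. By Kashiwara's equivalence \cite[Thm. 1.6.1]{HTT} it is a finite direct sum of modules $K[\partial]\delta_w$, where $w\in\cO_K^n$ and $(x_i-w_i)\delta_w=0$. Each summand is spanned by the free $\cO_K$-module $\bigoplus_a\cO_K\partial^{[a]}\delta_w$, which is stable under $D_R$. Hence, for any $d$, every finitely generated $D^d_R$-submodule of $S$ is contained in a free $\cO_K$-module.

By Theorem \ref{thm-finiteness}, $\overline\Lambda_\epsilon$ is contained in a finitely generated $D^d_R$-submodule $M\sq Q\otimes\Q_p$ for some $d$. As $D^d_R$ is noetherian, $M\cap S$ is finitely generated, and so it is contained in a free $\cO_K$-module. It therefore cannot contain $p^{-C}\eta$ for all $C$.
\end{proof}

\section{Recovering the Bernstein-Sato polynomial}\label{scn-main}

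\subsection{Principal ideals}

Recall that $\gamma^e_m(k)$ is the least $\gamma\geq0$ with $p^\gamma f^k\in D^e_R\cdot f^{k+1}+p^mR$. It is nondecreasing in $m$.

\begin{theorem}\label{thm-main}
Let $f\in\Z[x]$ be nonconstant. For all but finitely many primes $p$, and for every $e\geq1$, there is a constant $C$ such that
$$v_p(b_f(k))-C\ \leq\ \gamma^e_m(k)\ \leq\ v_p(b_f(k))$$
for all integers $k\geq0$ and all $m$ with $2\deg(b_f)\,v_p(b_f(k))+2n\leq m\leq\infty$. The upper bound holds for every $m$.
\end{theorem}

We first find the element to which Proposition \ref{prop-nondivisible} will be applied. Let $\alpha$ be a root of $b_f(s)$ with multiplicity $\mu$, and form $L(f)$ using this $\alpha$ and $T=\deg b_f$.

\begin{lemma}\label{lemma-witness}
In $Q:=L(f)/A[s]\cdot f^{s+1}$ the element $\eta:=\sigma^{\mu-1}f^s$ is nonzero, and $\sigma\eta=f\eta=0$.
\end{lemma}

\begin{proof}
Let $Q'=\Q[x,f^{-1},s]f^s/A[s]\cdot f^{s+1}$. By the functional equation, the class of $f^{s-j}$ in $Q'$ is killed by $b_f(s)b_f(s-1)\cdots b_f(s-j)$. This product vanishes to order at most $T$ at $\alpha$. Therefore the localization of $Q'$ at the prime $(\sigma)$ of $\Q[s]$ is killed by $\sigma^T$, and so it equals $Q$. The annihilator of $f^s\in Q'$ in $\Q[s]$ is $(b_f)$, which localizes to $(\sigma^\mu)$. Finally, $f\cdot f^s=0$ in $Q$.
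\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix a functional equation for $b_f(s)$ over $\Q$. We take $p$ such that this equation has coefficients in $\Z_{(p)}$, such that $f$ is nonzero modulo $p$, and such that the distinct roots of $b_f(s)$ remain distinct modulo $p$. We also require that Proposition \ref{prop-nondivisible} holds, for every root, for the pair $(Q,\eta)$ of Lemma \ref{lemma-witness}. These conditions exclude finitely many primes and do not involve $e$.

The upper bound follows by setting $s=k$ in the functional equation. For the lower bound we may assume that $k$ is congruent modulo $p$ to a root $\alpha$, of multiplicity $\mu$ say. Let $\rho=k-\alpha$, which is nonzero because $\alpha<0$, and let $v=v_p(\rho)$. Then $v_p(b_f(k))=\mu v$. Since $\gamma^e_m(k)$ is nondecreasing in $m$, it suffices to treat $m=2(Tv+n)$. We set $\epsilon=1/(2p^e)$ and $\Lambda=\Lambda_\epsilon(f)$.

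Let $\gamma=\gamma^e_m(k)$ and choose $P\in D^e_R$ with
\begin{equation}\label{eqn-relation}
p^\gamma f^k\equiv P\cdot f^{k+1}\mod p^mR.
\end{equation}
Let $\phi_j(s)=\binom{s+1}{j}$. By \eqref{eqn-level} and \eqref{eqn-taylor} there are $g_j\in R$, almost all zero, with
$$P\cdot f^{s+1}=\sum_{j\geq0}\phi_j(s)\,g_jf^{s-j},\qquad v_p(g_j)\geq2\epsilon j-n.$$
We thus have $p^\gamma f^s=P\cdot f^{s+1}-(s-k)u+w$, where
$$u:=\sum_{j\geq1}\frac{\phi_j(s)-\phi_j(k)}{s-k}\,g_jf^{s-j},\qquad w:=\Big(p^\gamma-\sum_{j\geq0}\phi_j(k)g_jf^{-j}\Big)f^s.$$
We estimate the classes of $u$ and $w$ in $L(f)\otimes\Q_p$.

By Lemma \ref{lemma-differences}, the polynomial $(\phi_j(s)-\phi_j(k))/(s-k)$ has valuation at least $-T\log_pj$ modulo $\sigma^T$. The function $\epsilon j-n-T\log_pj$ is bounded below, and therefore
$$u\in p^{-C_1}\Lambda$$
for an integer $C_1\geq0$ that depends on neither $k$ nor $P$.

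We next claim that $w\in p^{Tv}\Lambda$. Let $J=p^em$, so that $\epsilon J=Tv+n$. For $j>J$ we have $v_p(g_j)\geq\epsilon j+Tv$, and so the terms of $w$ with $j>J$ lie in $p^{Tv}\Lambda$. The remaining terms add up to $hf^{s-J}$ for some $h\in R$. By \eqref{eqn-relation} the coefficient of $f^s$ in $w$ lies in $p^mR[f^{-1}]$, and for $j>J$ we also have $v_p(g_j)\geq m-n$. Hence $h\in p^{m-n}R[f^{-1}]$. Since $f$ is nonzero modulo $p$, this gives $h\in p^{m-n}R$. As $m-n=\epsilon J+Tv$, the claim follows.

We now pass to $Q\otimes\Q_p$, where $P\cdot f^{s+1}=0$. On this module $s-k=\sigma-\rho$ is invertible, with inverse
$$-\sum_{i<T}\sigma^i\rho^{-i-1}\in p^{-Tv}\Z_p[\sigma].$$
Our two estimates show that
$$p^\gamma(\sigma-\rho)^{-1}f^s=-u+(\sigma-\rho)^{-1}w\ \in\ p^{-C_1}\overline\Lambda.$$
Since $\sigma^\mu f^s=0$, the left-hand side equals
$$-p^\gamma\rho^{-\mu}\big(\eta+\rho\,\sigma^{\mu-2}f^s+\cdots+\rho^{\mu-1}f^s\big).$$
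All of the $\sigma^if^s$ lie in $\overline\Lambda$, and we conclude that
$$\eta\in p^{\mu v-\gamma-C_1}\overline\Lambda+p^v\overline\Lambda.$$
By Proposition \ref{prop-nondivisible} there is some $C_2\geq0$, independent of $k$, with $\eta\notin p^{C_2}\overline\Lambda$. Thus either $v<C_2$ or $\mu v-\gamma<C_1+C_2$. In both cases $\gamma\geq\mu v-C_1-\mu C_2$. As there are finitely many roots, the theorem follows.
\end{proof}

\subsection{Roots and multiplicities}

In this subsection $f$ and $p$ are as in Theorem \ref{thm-main} and $e\geq1$ is arbitrary.

\begin{definition}
An integer $k\geq0$ is a $\nu$-invariant of $f$ of level $e$ modulo $p^m$ if the ideals $D^e_R\cdot f^k$ and $D^e_R\cdot f^{k+1}$ have different images in $R/p^m$; equivalently, if $\gamma^e_m(k)>0$.
\end{definition}

For $m=1$ these are the invariants $\nu^J_f(p^e)$ of \cite{MTW} (see \cite[\S4.1]{QG}).

\begin{corollary}\label{cor-roots}\
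\begin{enumerate}[(a)]
\item For every $\alpha\in\Z_p$ the order of vanishing of $b_f(s)$ at $\alpha$ is
$$\lim_{k\to\alpha}\frac{\gamma^e_\infty(k)}{v_p(k-\alpha)},$$
where $k$ tends $p$-adically to $\alpha$ through nonnegative integers different from $\alpha$.
\item For all large $m$, the $\nu$-invariants of level $e$ modulo $p^m$ and the roots of $b_f(s)$ have the same image in $\F_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $b_f(s)$ vanishes to order $\mu\geq0$ at $\alpha$ then $v_p(b_f(k))=\mu\,v_p(k-\alpha)+O(1)$ as $k\to\alpha$, which gives (a). For (b), the upper bound in Theorem \ref{thm-main} shows that every $\nu$-invariant is a root modulo $p$. Conversely, given a root $\alpha$, choose $k\equiv\alpha\bmod p$ with $v_p(b_f(k))>C$. Then $\gamma^e_m(k)>0$ for all large $m$.
\end{proof}

We also find that the functional equation can be tested one integer at a time.

\begin{corollary}\label{cor-pointwise}
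Let $b(s)\in\Z_p[s]$. The following are equivalent.
\begin{enumerate}[(1)]
\item The polynomial $b_f(s)$ divides $b(s)$.
\item For all $k\geq0$ and $m\geq1$ we have $b(k)f^k\in D^e_R\cdot f^{k+1}+p^mR$.
\end{enumerate}
\end{corollary}

\begin{proof}
The functional equation shows that (1) implies (2). If (2) holds then $v_p(b(k))\geq\gamma^e_m(k)$ for all finite $m$, and so $v_p(b(k))\geq v_p(b_f(k))-C$ for all $k$. Letting $k$ tend to a root of $b_f(s)$, we see that $b(s)$ vanishes there to at least the same order. All roots of $b_f(s)$ lie in $\Z_p$, and (1) follows.
\end{proof}

In (2) the operators for different $k$ need not be related, and their orders need not be bounded. In particular, allowing operators in the $p$-adic completion of $D^e_R[s]$ does not change the Bernstein-Sato polynomial.

\subsection{Arbitrary ideals}

\begin{theorem}\label{thm-ideals}
Let $\fa\sq\Z[x]$ be a nonzero ideal, with fixed nonzero generators $f_1,\dots,f_r$. For all but finitely many primes $p$, and for every $e\geq1$,
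$$\bigcap_{m\geq1}\Ann_{\Z_p[s]}N^e_{\fa,m}=\big(b_\fa(s)\big).$$
\end{theorem}

\begin{proof}
Over $\Q$ we have $b_\fa(s)\delta=\xi\cdot\delta$ for some $\xi$ of degree at least one in the Weyl algebra of $\Q[x,t]$. For large $p$ the operator $\xi$ lies in $V^1D^1_{R[t]}$, which gives the inclusion $(\supseteq)$.

For the converse we follow the computation behind Theorem \ref{thm-mustata} and keep track of denominators. Let $F=\sum f_iy_i$ and take $p$ such that Theorem \ref{thm-main} holds for $F$. Suppose that $b(s)$ kills every $N^e_{\fa,m}$. For each $m$ we can then write
\begin{equation}\label{eqn-graph}
b(s)\delta\equiv\sum_{a,c}q_e(a)\,P_{a,c}\,\partial_t^{[a]}t^c\cdot\delta\mod p^mH,
\end{equation}
with $P_{a,c}\in D^e_R$ and $|c|>|a|$. Since $t_i\delta=f_i\delta$, we may absorb factors $f_i$ into $P_{a,c}$ and assume that $|c|=|a|+1$.

Let $\Res:H[y]\to R[y]$ be the map that extracts the coefficient of $\delta$. It commutes with $D_R$, it kills the image of each $\partial_{t_i}$, and it sends $g(t)\delta$ to $g(f_1,\dots,f_r)$. Fix $k\geq0$, multiply \eqref{eqn-graph} by $(\sum t_iy_i)^k$ and apply $\Res$. Integrating by parts in $t$, we get
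$$b(k)F^k\equiv\sum_{a,c:\ |a|\leq k}(-1)^{|a|}\frac{q_e(a)\,k!}{a!\,(k-|a|)!}\,y^aP_{a,c}\cdot\big(f^cF^{k-|a|}\big)\mod p^mR[y],$$
where $f^c=\prod f_i^{c_i}$. On the other hand, $\partial_y^{[c]}\cdot F^{k+1}$ equals $\frac{(k+1)!}{c!\,(k-|a|)!}f^cF^{k-|a|}$ when $|a|\leq k$, and is zero otherwise. Therefore
$$(k+1)b(k)F^k\equiv\Theta\cdot F^{k+1}\mod p^mR[y],\qquad \Theta:=\sum_{a,c}(-1)^{|a|}\frac{q_e(a)\,c!}{a!}\,y^aP_{a,c}\,\partial_y^{[c]}.$$
Legendre's formula gives $v_p(c!/a!)\geq-r(\log_p|c|+1)$. Combining this with \eqref{eqn-level} we find
$$v_p\Big(\frac{q_e(a)\,c!}{a!}\Big)-v_p(q_{e+2}(c))\ \geq\ \frac{|c|-1}{p^e}-\frac{|c|}{p^{e+1}}-r(\log_p|c|+2).$$
The right-hand side is bounded below, so $p^{C}\Theta\in D^{e+2}_{R[y]}$ for an integer $C\geq0$ that depends only on $p$, $e$ and $r$. Thus $p^C(s+1)b(s)$ satisfies condition (2) of Corollary \ref{cor-pointwise} for $F$ at level $e+2$. It follows that $b_F(s)$ divides $(s+1)b(s)$, and by Theorem \ref{thm-mustata} the monic polynomial $b_\fa(s)$ divides $b(s)$.
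\end{proof}

\subsection{Examples}\label{subscn-examples}

\begin{enumerate}[(1)]
\item Let $f=x_1\cdots x_n$, so that $b_f(s)=(s+1)^n$. We claim that
$$\gamma^e_\infty(k)=n\max\{v_p(k+1)-e+1,\,0\}.$$
The ideal $D^e_R\cdot f^{k+1}$ is a tensor product of graded ideals in one variable, so we may assume that $n=1$. Its part of degree $k$ is then spanned by the $q_e(a)\binom{k+1}{a}x^k$ with $a\geq1$. We have $v_p\binom{k+1}{a}\geq v_p(k+1)-v_p(a)$ and $v_p(q_e(a))\geq v_p(a)-e+1$, and the claimed value is attained at $a=p^{\min\{v_p(k+1),\,e-1\}}$. The multiplicity $n$ is visible at every level, but the constant in Theorem \ref{thm-main} grows with $e$.

\item Let $f=x_1y_1+\cdots+x_ry_r$ with $2\leq r<p$, so that $b_f(s)=(s+1)(s+r)$. Modulo $p$ the hypersurface is $F$-pure and all $\nu$-invariants are congruent to $-1$. The root $-r$ is thus missed modulo $p$, and by the theorem of \cite{BQG} quoted above it is also missed modulo $p^m$ when all levels are allowed.

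We check that $k=r(p-1)$ is a $\nu$-invariant of level one modulo $p^r$. The ideal $\fn=(p,x_1^p,y_1^p,\dots,x_r^p,y_r^p)$ is stable under derivations, and so are its powers. The coefficient of $\prod(x_iy_i)^{p-1}$ in $f^k$ has valuation $r-1$, so $f^k\notin\fn^r$. A monomial $\prod(x_iy_i)^{a_i}$ of $f^{k+1}$ has $q:=\sum\lfloor a_i/p\rfloor\geq1$. It lies in $\fn^{2q}$ and its coefficient has valuation $r-1-q$. Hence $D^1_R\cdot f^{k+1}+p^rR\sq\fn^r$, as required.

\item Let $f=(px-1)^2$. Then $b_f(s)=(s+1)(s+\frac12)$, but $f$ is a unit modulo every power of $p$, so $\gamma^e_m(k)=0$ for all finite $m$. Some primes must therefore be excluded in Theorems \ref{thm-main} and \ref{thm-ideals}.
\end{enumerate}

\subsection{Open questions}

Our constants come from a noetherianity argument, and we do not control their dependence on $p$.

\begin{question}
Can the constant in Theorem \ref{thm-main} be chosen independently of $p$? Is $\gamma^1_\infty(k)=v_p(b_f(k))$ whenever $p$ and $k/p$ are large?
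\end{question}

In characteristic $p$ the module $N^e_\fa$ is a direct sum of quotients $D^e\cdot\fa^k/D^e\cdot\fa^{k+1}$ \cite[\S3.3]{QG}. This suggests another way to extend Theorem \ref{thm-main} to ideals.

\begin{question}
Does the growth of the exponents of the groups $D^e_R\cdot\fa^k/D^e_R\cdot\fa^{k+1}$ determine $b_\fa(s)$ when $\fa$ is not principal?
\end{question}

\section{Appendix on binomial coefficients}\label{scn-appendix}

We collect two standard estimates. A polynomial in $\Q_p[s]$ is called integer-valued if it maps $\Z_p$ to $\Z_p$. The valuation of an element of $\Q_p[\sigma]/(\sigma^T)$ is the least valuation of its coefficients in the basis $1,\sigma,\dots,\sigma^{T-1}$.

\begin{lemma}\label{lemma-differences}
Let $\phi$ be integer-valued of degree at most $j$, where $j\geq1$, and let $\lambda=\lfloor\log_pj\rfloor$. Let $\beta\in\Z_p$.
\begin{enumerate}[(a)]
\item The polynomial $p^\lambda(\phi(s)-\phi(\beta))/(s-\beta)$ is integer-valued.
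\item The coefficient of $(s-\beta)^i$ in $\phi$ has valuation at least $-i\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By taking finite differences we can write $\phi(s)=\sum_{i=0}^jc_i\binom{s-\beta}{i}$ with $c_i\in\Z_p$. Then
$$\frac{\phi(s)-\phi(\beta)}{s-\beta}=\sum_{i=1}^j\frac{c_i}{i}\binom{s-\beta-1}{i-1},$$
which proves (a). Part (b) follows by applying (a) $i$ times and setting $s=\beta$.
\end{proof}

\begin{lemma}\label{lemma-inverse}
Fix a negative number $\beta\in\Z_{(p)}$ and integers $N$ and $T\geq1$. For every $j\geq0$ the element $\binom{\beta+N\sigma}{j}$ is invertible in $\Q_p[\sigma]/(\sigma^T)$, and the valuation of its inverse is at least $-O(\log(j+2))$.
\end{lemma}

\begin{proof}
We may assume that $j\geq1$. The numbers $\beta-i$ with $0\leq i<j$ are nonzero rational numbers with numerators of size $O(j)$. Hence the largest of their valuations, $\lambda$, is $O(\log(j+2))$. For each $l\leq\lambda$ at most $\lfloor j/p^l\rfloor+1$ of them are divisible by $p^l$, and therefore $v_p\binom{\beta}{j}\leq\lambda$. We have
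$$\binom{\beta+N\sigma}{j}=\binom{\beta}{j}\prod_{i=0}^{j-1}\Big(1+\frac{N\sigma}{\beta-i}\Big),$$
and the coefficient of $\sigma^l$ in the inverse of the product has valuation at least $-l\lambda$. The inverse of the left-hand side thus has valuation at least $-T\lambda$.
\end{proof}

\end{document}
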